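\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
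\numberwithin{equation}{section}

\begin{document}

\title{Absolute complexity of Calabi--Yau type varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E30, 14J32; Secondary 14C20.}

\begin{abstract}
We prove that the absolute complexity of a variety of Calabi--Yau type, whenever it is finite, is attained by a rational boundary. This answers a question of Moraga in every dimension. The Cox ring of such a variety need not be finitely generated. We show that it becomes finitely generated modulo the divisors that occur in no Calabi--Yau boundary, and that a log canonical threshold on this quotient computes the absolute complexity. We also show that the absolute complexity takes finitely many values below $4$, and that its set of values is locally finite if good minimal models exist.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

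\section{Introduction}

A normal projective variety $X$ is of \emph{Calabi--Yau type} if it carries a \emph{Calabi--Yau boundary}, i.e., an effective $\rr$-divisor $B$ such that $(X,B)$ is log canonical and $K_X+B\sim_\rr 0$. Such a boundary is rarely unique. One way to choose among them is to minimize the complexity
\[
c(X,B):=\dim X+\dim_\qq \Cl_\qq(X)-|B|,
\]
where $|B|$ is the sum of the coefficients of $B$. The infimum of $c(X,B)$ over all Calabi--Yau boundaries is the \emph{absolute complexity} $\hat c(X)$. Brown, McKernan, Svaldi, and Zong proved that $\hat c(X)\geq 0$, and that $X$ is toric if $\hat c(X)<1$ (see~\cite{BMSZ18}).

If $X$ is of Fano type, then its Cox ring is finitely generated. In this case, Moraga expressed $\hat c(X)$ through the log canonical threshold of the maximal homogeneous ideal of the Cox ring~\cite[Lemma 4.4]{Mor26}. He proved that the absolute complexities of Fano type varieties, of all dimensions, form a locally finite set of rational numbers~\cite[Theorem 4.6]{Mor26}. In~\cite[Section 7]{Mor26}, he raised the corresponding problems for varieties of Calabi--Yau type. Is the infimum a minimum, and is it rational? Is the set of values locally finite? Our first theorem settles the first problem.

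\begin{theorem}\label{introthm:minimum}
Let $X$ be a variety of Calabi--Yau type with $\dim_\qq\Cl_\qq(X)<\infty$. Then, there is a Calabi--Yau boundary $B$ on $X$, with rational coefficients, for which $c(X,B)=\hat c(X)$. In particular, $\hat c(X)$ is a rational number.
\end{theorem}

The assumption on the class group only says that $\hat c(X)$ is finite. Our answer to the second problem is conditional in general. Let $\mathcal{C}_{\rm CY}$ be the set of finite absolute complexities of Calabi--Yau type varieties of all dimensions.

\begin{theorem}\label{introthm:finiteness}
Let $d$ be a positive integer. Assume that every projective klt pair of dimension at most $d$, with pseudo-effective log canonical divisor, has a good minimal model. Then, the set $\mathcal{C}_{\rm CY}\cap[0,d+1)$ is finite.

In particular, $\mathcal{C}_{\rm CY}\cap[0,4)$ is finite unconditionally, and the good minimal model conjecture implies that $\mathcal{C}_{\rm CY}$ is locally finite.
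\end{theorem}

For $d\geq 5$, the proof of Theorem~\ref{introthm:finiteness} uses the index theorem for semi-log canonical pairs from the recent preprint~\cite{OAI26}. The other theorems in this introduction use neither that preprint nor any conjecture.

The main obstacle is that the Cox ring of a Calabi--Yau type variety need not be finitely generated. This already happens for rational surfaces. We show that finite generation is restored once we discard the divisors that are irrelevant to the problem.

\begin{theorem}\label{introthm:fin-gen}
Let $X$ be as in Theorem~\ref{introthm:minimum} and let $R$ be its Cox ring. Let $\fp\subset R$ be the ideal generated by the sections of the prime divisors that occur in no Calabi--Yau boundary on $X$. Then, the quotient $R/\fp$ is a finitely generated normal domain.
\end{theorem}

The cone $V:=\Spec(R/\fp)$ plays the role that the total coordinate space plays for a Fano type variety. For a homogeneous element $h\in R$, we write $D_h$ for its divisor on $X$ and $\bar h$ for its image in $R/\fp$.

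\begin{theorem}\label{introthm:lct}
In the setting of Theorem~\ref{introthm:fin-gen}, there is a generalized klt pair $(V,B_V+\bM)$ satisfying the following.
\begin{enumerate}
\item An effective $\qq$-divisor $\frac1m D_h$ is bounded above by a Calabi--Yau boundary if and only if $\bar h\neq 0$ and $(V,B_V+\frac1m\dv(\bar h)+\bM)$ is generalized log canonical.
\item If $\fm$ is the ideal of the vertex of $V$, then
\[
\hat c(X)=\dim X+\dim_\qq\Cl_\qq(X)-\lct(V,B_V+\bM;\fm).
\]
The threshold is understood to be zero when $V$ is a point.
\end{enumerate}
\end{theorem}

The proofs rest on viewing $\fp$ as the ideal of the minimal log canonical center of the possibly non-Noetherian ring $R$. In this sense, $\fp$ is an analog of the splitting prime of Aberbach and Enescu~\cite{AE05}. We lift functions from this center by the method of Ambro and Fujino~\cite{Amb03,Fuj11}. This gives $R/\fp$ a saturation property in the spirit of Shokurov~\cite{Sho03}. Then, an induction modeled on those of Siu~\cite{Siu98} and Hacon--McKernan~\cite{HM10} identifies $R/\fp$ with a quotient of a klt adjoint ring.

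\section{Preliminaries}

In this section, we fix the notation, state the results that we use, and prove two lemmas about Cox rings. We work over $\cc$. For singularities of pairs we follow~\cite{KM98,Kol13}, and for generalized pairs we follow~\cite{BZ16}.

\subsection{Boundaries and valuations}
Fix finitely many prime divisors on $X$. The condition $K_X+B\sim_\rr0$ defines a rational affine subspace of their span. On this subspace, log canonicity is given by finitely many rational inequalities, read on one log resolution. Thus, the Calabi--Yau boundaries supported on these divisors form a rational polytope. In particular, it suffices to consider rational boundaries in the definition of $\hat c(X)$.

Divisorial valuations are normalized to have value group $\zz$. The restriction of a divisorial valuation to a subfield is either trivial or a multiple of a divisorial valuation. The \emph{log discrepancy} of a rational $m$-canonical form $\eta$ at a divisorial valuation $v$ is $1+v(\eta)/m$. Under a finite field extension, it is multiplied by the ramification index. We say that $\eta$ is \emph{logarithmic} if all its log discrepancies are non-negative.

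\subsection{Torsion-freeness, connectedness, and adjunction}
We recall three results from the literature.

\begin{theorem}[{\cite[Theorem 6.3]{Fuj11}}]\label{thm:torsion-free}
Let $g\colon Y\to U$ be a projective morphism from a smooth variety. Let $\Delta$ be an snc boundary and $L\sim_\qq K_Y+\Delta$ a Cartier divisor. Then, every associated point of $R^ig_*\OO_Y(L)$ is the generic point of the image of $Y$ or of a stratum of $\lfloor\Delta\rfloor$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.48]{KM98}}]\label{thm:connected}
Let $g\colon V'\to V$ be a resolution of a normal variety. Let $D$ be an snc $\qq$-divisor such that $g_*D\geq0$ and $-(K_{V'}+D)$ is $g$-nef. Then, the support of $D^{\geq1}$ is connected near every fiber of $g$.
\end{theorem}

The next statement is a special case of Fujino's canonical bundle formula for basic slc-trivial fibrations.

\begin{theorem}[{\cite[Theorem 1.2]{Fuj22}}]\label{thm:cbf}
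Let $(T,\Delta_T)$ be a simple normal crossing pair, where $\Delta_T$ is integral with coefficients at most one and $K_T+\Delta_T\sim0$. Let $f\colon T\to V$ be a projective morphism onto a normal variety. Assume that every stratum of $T$ dominates $V$, that $f_*\OO_T=\OO_V$, and that $f_*\OO_T(-\Delta_T^{<1})$ has rank one. For a prime divisor $u$ over $V$, let $\alpha(u)$ be the log canonical threshold of its pull-back, computed on the normalization of $(T,\Delta_T)$ over the generic point of $u$.

Then, there are a projective resolution $V'\to V$ and an snc $\qq$-divisor $B'$ such that $\alpha$ is the log discrepancy function of $(V',B')$, and $-(K_{V'}+B')$ is non-negative on every complete curve.
\end{theorem}

\subsection{The volume form of the Cox ring}
From now on, $X$ is a positive-dimensional variety of Calabi--Yau type with $\rho:=\dim_\qq\Cl_\qq(X)<\infty$. A non-trivial complex abelian variety has infinite rank. Hence, a resolution of $X$ has trivial Picard variety, and $\Cl(X)$ is finitely generated.

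We use the following facts about the Cox ring $R$ of $X$ (see~\cite[\S\S1.4--1.6]{ADHL15}). It is a $\Cl(X)$-graded domain. Up to scalars, its non-zero homogeneous elements $h$ correspond to the effective Weil divisors $D_h$, and $D_{hh'}=D_h+D_{h'}$. We have $R=\OO(\hat X)$, where $\hat X$ is a smooth variety which is a principal bundle over the smooth locus of $X$ under $\GG:=\Spec\cc[\Cl(X)]$. We fix a homogeneous element $f_0$ whose divisor is ample and contains the singular locus of $X$. Then $R[f_0^{-1}]$ is finitely generated, with fraction field $\KK:=\cc(\hat X)$.

Let $\TT$ be the identity component of $\GG$. The degree with respect to an ample divisor is positive on all non-zero effective divisors. Hence, we have $R^\TT=\cc$. The variety $\hat X$ carries a nowhere vanishing top form $\omega$, which is homogeneous of degree $-K_X$. For a divisorial valuation $v$ of $\KK$, we set
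\[
A(v):=1+v(\omega).
\]
In the next two lemmas, $U$ is the spectrum of a finitely generated graded subalgebra of $R$ with fraction field $\KK$, and $o\in U$ is its vertex. Note that $o$ lies in every non-empty closed $\TT$-invariant subset of $U$.

\begin{lemma}\label{lem:dictionary}
Let $h\in R$ be non-zero and homogeneous of degree $-mK_X$. The following are equivalent:
\begin{enumerate}
\item the pair $(X,\frac1mD_h)$ is log canonical,
\item $A(v)\geq v(h)/m$ for every divisorial valuation $v$ of $\KK$, and
\item $A(v)\geq v(h)/m$ for every divisorial valuation $v$ centered on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\GG$ as the product of $\TT$ and a finite group. The quotient of $\hat X$ by the finite group is birational to $X\times\TT$. Let $z_1,\dots,z_\rho$ be coordinates on $\TT$. The invariant form $\omega^m/h$ is the pull-back of $\theta\wedge(\bigwedge dz_i/z_i)^m$, where $\theta$ is an $m$-canonical form on $X$ with divisor $-D_h$. The product of a log canonical pair with $(\pp^1,\{0\}+\{\infty\})^\rho$ is log canonical. Hence, (1) implies (2). Clearly, (2) implies (3).

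Assume (3). Let $w$ be a divisorial valuation of $\cc(X)$ and let $\lambda\in\zz^\rho$. The formula
\[
v'\Big(\sum\varphi_az^a\Big):=\min_a\,\big(w(\varphi_a)+\langle\lambda,a\rangle\big)
\]
defines a divisorial valuation of $\cc(X\times\TT)$. The log discrepancy of the above form at $v'$ equals that of $(X,\frac1mD_h)$ at $w$. If $\lambda$ is a large multiple of the degree with respect to an ample divisor, then any extension of $v'$ to $\KK$ is centered at $o$. This proves (1).
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $h\in\OO(U)$ be non-zero and homogeneous. Assume that $A(v)\geq v(h)/m$ for every divisorial $v$ centered on $U$, with equality for some $v$ with center $o$. Then, $\frac1mD_h$ is a Calabi--Yau boundary.
\end{lemma}

\begin{proof}
It suffices to show that $\eta:=\omega^m/h$ is $\TT$-invariant. Indeed, in that case $\deg h+mK_X$ is torsion, and Lemma~\ref{lem:dictionary} applies to a power of $h$.

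Take a $\TT$-equivariant projective resolution of $U$ on which the fiber over $o$ is a divisor that has snc support together with $\dv(\eta)$. By assumption, $\eta$ has poles of order at most $m$, and a pole of order exactly $m$ along some component $W$ of this fiber. The variety $W$ is projective. The residue $\eta_W$ is a non-zero logarithmic form on $W$, on which $\TT$ acts by the same character as on $\eta$.

Consider a one-parameter subgroup of $\TT$. If it acts trivially on $W$, then it fixes $\eta_W$. Otherwise, $W$ is equivariantly birational to a product $W_0\times\pp^1$, with the action scaling the coordinate $z$ of $\pp^1$. Then $\eta_W=z^j\,\theta\wedge(dz/z)^m$ for a form $\theta$ on $W_0$. The log discrepancies along the two sections $z=0$ and $z=\infty$ are $j/m$ and $-j/m$. Hence $j=0$, and again $\eta_W$ is fixed.
\end{proof}

\section{The minimal center of the Cox ring}

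In this section, we construct the minimal log canonical center of $R$ and develop adjunction to it.

\subsection{Affine models}
We fix a rational Calabi--Yau boundary, written as $\frac{1}{m_*}D_{f_*}$ with $\deg f_*=-m_*K_X$.

\begin{definition}
An \emph{affine model} is a variety $U=\Spec R_U$, where $R_U\subset R$ is a finitely generated graded subalgebra that contains $f_0$ and $f_*$ and satisfies $R_U[f_0^{-1}]=R[f_0^{-1}]$. We write $U'\geq U$ if $R_{U'}\supset R_U$.
\end{definition}

The rings $R_U$ form a directed system with union $R$. By Lemma~\ref{lem:dictionary}, we have $A(v)\geq0$ for every divisorial $v$ centered on $U$. If $A(v)=0$, we call $v$ an \emph{lc place} of $U$. The \emph{lc centers} of $U$ are $U$ itself and the centers of its lc places.

By a \emph{resolution} of $U$, we mean a projective birational morphism $g\colon Y\to U$, with $Y$ smooth, on which $\dv(\omega)$ has snc support. We write
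\[
\dv_Y(\omega)=N-S,
\]
where $N$ and $S$ are effective without common components. The divisor $S$ is reduced, and the lc places of $U$ are the monomial divisorial valuations along the strata of $S$. The resolution is \emph{adapted} to a closed subset $Z\subsetneq U$ and to a function $h$ if $g^{-1}(Z)$ is a divisor that has snc support together with $\dv(\omega)$ and $\dv(h)$. We also set
\[
\widetilde R_U:=\{f\in\KK\mid v(f)\geq0\text{ for all divisorial $v$ centered on $U$ with }A(v)\leq1\}.
\]

\begin{lemma}\label{lem:tilde}
The ring $\widetilde R_U$ is a graded subring of $R$ containing $R_U$. For every resolution, we have $\widetilde R_U=\OO(Y\setminus N)$.
\end{lemma}

\begin{proof}
The prime divisors of $\hat X$ are centered on $U$ and have $A=1$. Hence $\widetilde R_U\subset R$. This subring is $\GG$-stable, so it is graded. The prime divisors of $Y\setminus N$ have $A\leq1$. On the other hand, $N$ contains no stratum of $S$. Thus, if the center of $v$ lies in $N$, then both $v(N)$ and the log discrepancy of $(Y,S)$ at $v$ are positive integers. Their sum is $A(v)$, so $A(v)\geq2$.
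\end{proof}

\begin{lemma}\label{lem:lifting}
Let $0\neq h\in R_U$ and $t\in\qq_{\geq0}$. Let $Y$ be a resolution adapted to $Z$ and $h$. Set
\[
\Theta:=S-N+t\dv(h)\quad\text{and}\quad L:=\Theta^{=1}-\lfloor\Theta\rfloor.
\]
Let $T$ be the sum of the components of $\Theta^{=1}$ that map into $Z$. Then, we have $H^0(Y,L)\subset\widetilde R_U$, and the restriction $H^0(Y,L)\to H^0(T,L|_T)$ is surjective.
\end{lemma}

\begin{proof}
The first statement holds because $L\leq N$. We have
\[
L-T\sim_\qq K_Y+\{\Theta\}+(\Theta^{=1}-T).
\]
A stratum of $\Theta^{=1}$ that maps into $Z$ lies in a component of $g^{-1}(Z)$. By the snc condition, this component is one of those that cut out the stratum, so it belongs to $T$. Thus, no stratum of $\Theta^{=1}-T$ maps into $Z$. By Theorem~\ref{thm:torsion-free}, the connecting map $g_*\OO_T(L)\to R^1g_*\OO_Y(L-T)$ vanishes. As $U$ is affine, the lemma follows.
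\end{proof}

\begin{lemma}\label{lem:unique}
Every affine model $U$ has a unique minimal lc center $V_U$.
\end{lemma}

\begin{proof}
There are finitely many lc centers, and they are $\TT$-invariant. Assume that $V_1$ and $V_2$ are distinct minimal ones. Apply Lemma~\ref{lem:lifting} with $t=0$ and $Z=V_1\cup V_2$, on a $\TT$-equivariant resolution. By minimality, $T$ is a disjoint union $T_1\sqcup T_2$, where $T_i$ maps onto $V_i$. The section equal to $1$ on $T_1$ and to $0$ on $T_2$ is $\TT$-invariant. So, it lifts to an element of $R^\TT=\cc$. This is a contradiction.
\end{proof}

\subsection{Stabilization of the minimal center}
If $U'\geq U$, then every lc place of $U'$ is an lc place of $U$. Hence, the closure of the image of $V_{U'}$ contains $V_U$. Choose $U_0$ with $\dim V_{U_0}$ maximal. For $U'\geq U\geq U_0$, the center $V_{U'}$ maps dominantly and generically finitely to $V_U$. Thus, there is a graded prime ideal $\fq\subset R$ such that $\fq\cap R_U$ is the ideal of $V_U$ for every $U\geq U_0$. We set
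\[
\bar R:=R/\fq\quad\text{and}\quad\LL:=\operatorname{Frac}(\bar R).
\]
We will see in Section~\ref{sec:minimum} that $\fq=\fp$. Until then, $\bar f$ denotes the image of $f$ in $\bar R$.

\begin{lemma}\label{lem:poles}
After enlarging $U_0$, the following holds for every $U\geq U_0$. We have $\cc(V_U)=\LL$, and there is a dense open subset of $V_U$ on which all the elements of $\bar R$ are regular.
\end{lemma}

\begin{proof}
If $\fq=0$, then we take the open set $f_0\neq0$. Assume that $\fq\neq0$. Fix $U\geq U_0$ and a resolution adapted to $V_U$ and $f_0$. Let $Z$ be a stratum of $S$ that maps onto $V_U$. Choose an affine neighborhood $Y_Z$ of its generic point on which the components of $S$ through $Z$ have equations $y_1,\dots,y_r$. We may assume that these equations cut out $Z^\circ:=Z\cap Y_Z$, and that $f_0$ is invertible on $Y_Z$ away from their zeros. Then, we have $R\subset\OO(Y_Z)[y_1^{-1},\dots,y_r^{-1}]$.

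Let $U'\geq U$ and let $v$ be an lc place of $U'$ with center $V_{U'}$. The valuation $v$ is monomial along one of the above strata $Z$, and the graded ring of $\OO(Y_Z)$ with respect to $v$ is $\OO(Z^\circ)[y_1,\dots,y_r]$. Taking residues along $v$, we get an embedding of $\OO(V_U)$-algebras
\[
\OO(V_{U'})\hookrightarrow\OO(Z^\circ)[y_1^{\pm1},\dots,y_r^{\pm1}].
\]
The left side is algebraic over $\cc(V_U)\subset\cc(Z)$, so its image lies in $\OO(Z^\circ)$.

There are finitely many strata, so the degrees $[\cc(V_{U'}):\cc(V_U)]$ are bounded. Thus, after enlarging $U_0$, all these fields equal $\LL$. Now, for $U\geq U_0$, the previous paragraph shows that each element of $\bar R$ pulls back to a regular function on some $Z^\circ$. Therefore, it is regular on any open subset of $V_U$ over which all the $Z^\circ$ are faithfully flat.
\end{proof}

\begin{definition}
An affine model $U\geq U_0$ is \emph{saturated} if $v(f)>0$ for every $f\in\fq\cap\widetilde R_U$ and every lc place $v$ of $U$ with center $V_U$.
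\end{definition}

\begin{lemma}\label{lem:saturated}
For every $U\geq U_0$, there is a saturated model $U'\geq U$. If $U$ is saturated, $f\in\widetilde R_U$, and $v$ is an lc place with center $V_U$, then the residue of $f$ along $v$ equals $\bar f\in\LL$.
\end{lemma}

\begin{proof}
Take a resolution of $U$. The elements of $\widetilde R_U=\OO(Y\setminus N)$ are regular at the generic point of each stratum $Z$ of $S$. For each $Z$ on which $\fq\cap\widetilde R_U$ does not vanish identically, adjoin to $R_U$ a homogeneous element of $\fq\cap\widetilde R_U$ that does not vanish on $Z$. Let $U'$ be the resulting model.

Since $R_{U'}\subset\widetilde R_U$, the models $U$ and $U'$ have the same divisorial valuations with $A\leq1$. Hence $\widetilde R_{U'}=\widetilde R_U$. An lc place with center $V_{U'}$ is positive on all the adjoined elements. So, its center on $Y$ is a stratum on which $\fq\cap\widetilde R_U$ vanishes. This shows that $U'$ is saturated.

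For the second statement, write $\bar f=\bar a/\bar b$ with $a,b\in R_U$ and $b\notin\fq$. Then $bf-a\in\fq\cap\widetilde R_U$ has zero residue.
\end{proof}

\subsection{Adjunction to the minimal center}
In this subsection, $U$ is a saturated model and $V:=V_U$. Resolutions are adapted to $V$, and $T$ is the sum of the components of $S$ that map into $V$. By minimality, every stratum of $S$ contained in $T$ dominates $V$.

For an lc place $E$ with center $V$, let $\omega_E$ be the Poincar\'e residue of $\omega$. It is a top form on the field $\cc(E)\supset\LL$. For a divisorial valuation $u$ of $\LL$ centered on $V$, we define
\begin{equation}\label{eq:alpha}
\alpha_U(u):=\inf_{E,w}\frac{1+w(\omega_E)}{e}.
\end{equation}
Here, $E$ runs over the lc places with center $V$, and $w$ runs over the divisorial valuations of $\cc(E)$ with $w|_\LL=eu$ for some $e>0$. The function $\alpha_U$ is $\TT$-invariant. If $U'\geq U$ is saturated, then the infimum is taken over a smaller set, so
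\begin{equation}\label{eq:monotone}
\alpha_{U'}(u)\geq\alpha_U(u)\quad\text{for every $u$ centered on $V_{U'}$.}
\end{equation}
If $\fq=0$, then $V=U$ and we set $\alpha_U:=A$. In this case, Lemma~\ref{lem:alpha}(2), Lemma~\ref{lem:extension}, and Lemma~\ref{lem:inversion} are immediate. So, we assume $\fq\neq0$ in the three proofs below.

\begin{lemma}\label{lem:alpha}
The following statements hold.
\begin{enumerate}
\item On any resolution, the infimum in~\eqref{eq:alpha} is attained with $E$ a component of $T$.
\item There are a projective resolution $V'\to V$ and an snc $\qq$-divisor $B'$, with coefficients less than one, such that $\alpha_U$ is the log discrepancy function of $(V',B')$ and $-(K_{V'}+B')$ is nef over $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1\to V$ be a projective resolution. It is the blow-up of an ideal, which we can lift to $U$. Hence, after modifying $Y$ away from the generic point of $V$, we may assume that $T$ maps to $V_1$. This does not change the components of $T$ as valuations.

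We prove (1). Choose $V_1$ so that $u$ is a divisor on it, with generic point $p$. Choose a unit $h\in\OO_{U,V}$ whose residue is a uniformizer at $p$. We may assume that $Y$ is adapted to $h$. Let $t$ be the largest number such that $(W,-\dv(\omega_W)+t\dv(h))$ is sub-log canonical over $p$ for every component $W$ of $T$. Then $t$ is the minimum in~\eqref{eq:alpha} taken over these components. By the snc condition, $(Y,S-N+t\dv(h))$ is sub-log canonical near the fiber $T_p$ of $T\to V_1$. For any $E$ and $w$ as in~\eqref{eq:alpha}, the center of $E$ on $Y$ lies in $T$, and that of $w$ lies in $T_p$. By adjunction to $E$, we get $1+w(\omega_E)\geq te$.

We prove (2). By Lemma~\ref{lem:lifting} and Lemma~\ref{lem:saturated}, every section of $\OO_T(N)$ is the pull-back of an element of $\LL$. So, the push-forward of $\OO_T(N)$ to $V_1$ has rank one, and the push-forward of $\OO_T$ is $\OO_{V_1}$. Thus, Theorem~\ref{thm:cbf} applies to $(T,(S-T-N)|_T)\to V_1$. Finally, we have $\alpha_U>0$ because all the strata of $S$ contained in $T$ dominate $V$.
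\end{proof}

\begin{lemma}\label{lem:extension}
Let $\sigma\in\LL$. Assume that $u(\sigma)+\alpha_U(u)>0$ for every divisorial valuation $u$ centered on $V$. Then, we have $\sigma\in\bar R$.
\end{lemma}

\begin{proof}
Let $W$ be a component of $T$ and $w$ a prime divisor on $W$. If $w|_\LL=eu$ with $e>0$, then
\[
w(\sigma)>-e\alpha_U(u)\geq-1-w(\omega_W)\geq-1-w(N|_W).
\]
Hence, $\sigma$ defines a section of $\OO_W(N)$. These sections agree on the intersections of the components of $T$, as these intersections dominate $V$. So, they glue to a section of $\OO_T(N)$. By Lemma~\ref{lem:lifting}, this section lifts to some $f\in\widetilde R_U$. By Lemma~\ref{lem:saturated}, we have $\bar f=\sigma$.
\end{proof}

\begin{lemma}\label{lem:inversion}
Let $h\in R_U\setminus\fq$ be homogeneous and let $t\in\qq_{>0}$. The following are equivalent:
\begin{enumerate}
\item $A(v)\geq t\,v(h)$ for every divisorial $v$ centered on $U$, and
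\item $\alpha_U(u)\geq t\,u(\bar h)$ for every divisorial $u$ centered on $V$.
\end{enumerate}
If they hold, with equality for some $u$ with center $o$, then equality holds for some $v$ with center $o$.
\end{lemma}

\begin{proof}
Take a $\TT$-equivariant resolution adapted to $h$ and set $\Theta_t:=S-N+t\dv(h)$. Every lc center contains $V$, so $h$ vanishes on no component of $S$. Condition (1) says that $\Theta_t^{>1}=0$. By Lemma~\ref{lem:alpha}(1), condition (2) says that $\Theta_t^{>1}$ is disjoint from $T$. So, (1) implies (2).

Assume (2), and let $s<t$ be a rational number close to $t$. Then $\Theta_s^{=1}=S$ and $\Theta_s^{>1}$ is disjoint from $T$. Hence, the constant $1$ is a section of $L:=S-\lfloor\Theta_s\rfloor$ on $T$. By Lemma~\ref{lem:lifting}, it lifts to a $\TT$-invariant element of $H^0(Y,L)\subset R$. This lift must be the constant $1$. Thus $L\geq0$, which means that $\Theta_s^{>1}=0$. Letting $s\to t$, we get (1).

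In the case of equality, Lemma~\ref{lem:alpha}(1) gives a stratum of $\Theta_t^{=1}$ that maps to $o$. We take for $v$ a monomial valuation along it.
\end{proof}

\section{Finite generation}

In this section, we prove that the ring of the minimal center is finitely generated.

\begin{proposition}\label{prop:fin-gen}
The ring $\bar R$ is a finitely generated normal domain. Let $U$ be a saturated model for which $R_U\to\bar R$ is surjective. Then, $\alpha_U$ is the log discrepancy function of a generalized klt pair $(V,B_V+\bM)$ on $V=\Spec\bar R$ with $K_V+B_V+\bM_V=0$.
\end{proposition}

\begin{proof}
We say that a divisorial valuation of $\LL$ is \emph{polar} if it is negative on some element of $\bar R$. The proof has four steps. In the first two, we embed $\bar R$ in a finitely generated ring. In the last two, we show that this embedding is surjective.\\

\textit{Step 1:} We find a saturated model $U$ such that $\alpha_U(u)>1$ for every polar $u$ centered on $V_U$.\\

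Start with any saturated model and take $(V',B')$ as in Lemma~\ref{lem:alpha}. By Lemma~\ref{lem:poles}, only finitely many prime divisors of $V'$ are polar. By~\cite[Proposition 2.36]{KM98}, only finitely many exceptional divisors over $V'$ have $\alpha_U\leq1$. Thus, there are finitely many polar valuations with $\alpha_U\leq1$. For each of them, we adjoin to $R_U$ the homogeneous components of an element whose image in $\bar R$ has a pole along it. Then, we pass to a saturated model. These valuations are not centered on the new minimal center, and~\eqref{eq:monotone} gives the claim.\\

\textit{Step 2:} We construct a finitely generated normal ring $C$ with $\bar R\subset C\subset\LL$.\\

Write $\alpha:=\alpha_U$. After blowing up, we may assume that every divisorial valuation with $\alpha\leq1$ is a divisor on $V'$. Write $B'=B^+-B^-$, where $B^+$ and $B^-$ are effective without common components. Set
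\[
C:=\OO(V'\setminus B^-).
\]
By Step 1, we have $\bar R\subset C$. The divisor $-(K_{V'}+B')$ is nef and big over the affine variety $V_U$. So, it is $\qq$-linearly equivalent to a divisor $\Delta\geq0$ with $(V',B^++\Delta)$ klt. Then $K_{V'}+B^++\Delta\sim_\qq B^-$. By~\cite[Theorem 1.2]{BCHM10}, the section ring of $B^-$ is finitely generated. Hence, so is its quotient $C$.

Resolving the base locus of a sufficiently divisible multiple of $B^-$, we get a projective resolution $V''\to V'$ and a globally generated divisor $Q\geq0$ on $V''$ with
\[
C=\bigcup_{k\geq0}H^0(V'',kQ).
\]
We may assume that $Q$ has snc support together with the log pull-back $B''$ of $B'$. Each component of $Q$ is either exceptional over $V'$ or a component of $B^-$. In both cases, its coefficient in $B''$ is negative. Therefore, $(V'',B''+Q_{\rm red})$ is sub-klt, that is,
\begin{equation}\label{eq:room}
\alpha(u)>u(Q_{\rm red})\quad\text{for every divisorial $u$ centered on $V_U$.}
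\end{equation}

\textit{Step 3:} We show that $\bar R$ contains a non-zero ideal of $C$.\\

Let $\ell$ be a positive integer bounding the coefficients of $Q$, and set $Q_i:=\lfloor iQ/\ell\rfloor$. Then $Q_{i+1}-Q_i\leq Q_{\rm red}$ and $Q_{i+\ell}=Q_i+Q$. Choose a Cartier divisor $G$ such that $Q_i+G$ is globally generated for $0\leq i<\ell$, and hence for all $i\geq0$. The modules
\[
J_i:=H^0(V'',Q_i+G)\subset\LL
\]
are finite over $\OO(V_U)$. Replacing $G$ with a linearly equivalent divisor, we may assume that $J_0\subset\OO(V_U)$.

We claim that $J_i\subset\bar R$ for all $i$. Assume this for some $i$. Choose a saturated model $U'\geq U$ with $J_i\subset\OO(V_{U'})$, and let $u$ be a divisorial valuation centered on $V_{U'}$. Then $u$ is centered on $V''$ and is non-negative on $J_i$. By global generation, we get $u(Q_i+G)\leq0$. For $\sigma\in J_{i+1}$, the inequalities~\eqref{eq:room} and~\eqref{eq:monotone} give
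\[
u(\sigma)\geq-u(Q_{i+1}+G)\geq-u(Q_{\rm red})>-\alpha(u)\geq-\alpha_{U'}(u).
\]
By Lemma~\ref{lem:extension}, applied to $U'$, we have $\sigma\in\bar R$. This proves the claim. In particular, $cC\subset\bar R$ for any non-zero $c\in J_0$.\\

\textit{Step 4:} We conclude the proof.\\

As $(V',B')$ is sub-klt, there is an integer $k>0$ with $\alpha(u)>u(c)/k$ for every $u$. Let $\sigma\in C$. By Step 3, there is a saturated model $U'\geq U$ with $c\sigma^k\in\OO(V_{U'})$. For $u$ centered on $V_{U'}$, we get
\[
u(\sigma)\geq-u(c)/k>-\alpha_{U'}(u).
\]
By Lemma~\ref{lem:extension}, we have $\sigma\in\bar R$. Hence, $\bar R=C$ is finitely generated and normal.

Now, let $U$ be a saturated model with $V_U=V:=\Spec\bar R$. No polar valuation is centered on $V$, so Steps 2--4 apply to $U$ and give $\OO(V'\setminus B^-)=\OO(V)$. As $V$ is affine, $B^-$ is exceptional over $V$. Thus, the push-forward $B_V$ of $B'$ is effective. We let $\bM$ be the b-divisor defined by $-(K_{V'}+B')$.
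\end{proof}

\section{Boundaries of minimal complexity}\label{sec:minimum}

In this section, we prove Theorems~\ref{introthm:minimum},~\ref{introthm:fin-gen}, and~\ref{introthm:lct}. From now on, we fix $U$ and $(V,B_V+\bM)$ as in Proposition~\ref{prop:fin-gen}, and we write $\alpha:=\alpha_U$. Every homogeneous element of $R$ is, up to a scalar, a product of sections of prime divisors. So, we may choose sections $f_1,\dots,f_s\notin\fq$ of prime divisors whose images generate $\bar R$. We choose $U$ so that they belong to $R_U$.

We say that a formal product of non-zero ideals of $\bar R$, with non-negative exponents, is \emph{lc} (resp.\ \emph{klt}) if it is so with respect to $(V,B_V+\bM)$. A product of homogeneous ideals that is lc at $o$ is lc everywhere, since $\alpha$ is $\TT$-invariant.

\begin{lemma}\label{lem:necessary}
Let $\frac1mD_h$ be a Calabi--Yau boundary. Then, $\bar h\neq0$ and $(\bar h)^{1/m}$ is lc.
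\end{lemma}

\begin{proof}
We may assume that $\deg h=-mK_X$. Choose a saturated model $U'\geq U$ with $h\in R_{U'}$. By Lemma~\ref{lem:dictionary}, every lc place $v$ of $U'$ satisfies $v(h)=0$. Hence $h\notin\fq$.

Choose $h'\in R_U$, homogeneous of the same degree as $h$, with $\bar h'=\bar h$. Condition (2) of Lemma~\ref{lem:inversion} only depends on the image in $\bar R$. Applying that lemma on $U'$, first to $h$ and then to $h'$, we get $A(v)\geq v(h')/m$ for every $v$ centered on $U'$. By Lemma~\ref{lem:dictionary}, this inequality holds for all $v$. We conclude by applying Lemma~\ref{lem:inversion} to $h'$ on $U$.
\end{proof}

The next lemma is a version of the summation formula for multiplier ideals~\cite{Mus02,Tak06}. That formula serves the same purpose in the Fano type case~\cite[Lemma 4.3]{Mor26}.

\begin{lemma}\label{lem:summation}
Let $\mathfrak{c}$ be a product of ideals with rational exponents. Let $\mathfrak{a}$ and $\mathfrak{b}$ be non-zero ideals and let $t\in\qq_{\geq0}$. If $\mathfrak{c}\,(\mathfrak{a}+\mathfrak{b})^t$ is klt at $o$, then so is $\mathfrak{c}\,\mathfrak{a}^x\mathfrak{b}^{t-x}$ for some rational $x\in[0,t]$.
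\end{lemma}

\begin{proof}
Take a log resolution of all the data on which $\bM$ descends. Let $Z$ be the divisor of $\mathfrak{a}+\mathfrak{b}$. The divisors of $\mathfrak{a}$ and $\mathfrak{b}$ are $Z+Z_a$ and $Z+Z_b$, where $Z_a$ and $Z_b$ are effective and disjoint. Let $D$ be the log pull-back of the boundary for $\mathfrak{c}\,(\mathfrak{a}+\mathfrak{b})^t$. After shrinking around $o$, we may assume that $D$ has coefficients less than one and that all these divisors have only components meeting the fiber over $o$.

The log pull-back for $\mathfrak{c}\,\mathfrak{a}^x\mathfrak{b}^{t-x}$ is $D_x:=D+xZ_a+(t-x)Z_b$, and $-(K+D_x)$ is nef over $V$. The set of $x\in[0,t]$ for which $D_x^{\geq1}$ has a component in $Z_a$ is empty or of the form $[x_a,t]$, with $x_a>0$ rational. The analogous set for $Z_b$ is empty or of the form $[0,x_b]$, with $x_b<t$ rational. By Theorem~\ref{thm:connected}, these two sets are disjoint. Hence, some rational $x\in[0,t]$ lies in neither of them.
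\end{proof}

\begin{lemma}\label{lem:sufficient}
Assume that $\dim V>0$. Let $h\in R\setminus\fq$ be homogeneous and let $a\in\qq_{\geq0}$ be such that $(\bar h)^a$ is klt. Let $t$ be the largest number for which $(\bar h)^a\fm^t$ is lc. Then, there are $b_1,\dots,b_s\in\qq_{\geq0}$, with sum $t$, such that $aD_h+\sum b_iD_{f_i}$ is a Calabi--Yau boundary.
\end{lemma}

\begin{proof}
The vectors $b\in\rr^s_{\geq0}$ for which $(\bar h)^a\prod(\bar f_i)^{b_i}$ is lc form a rational polytope. On it, we have $\sum b_i\leq t$. We apply Lemma~\ref{lem:summation} repeatedly to $\fm=(\bar f_1,\dots,\bar f_s)$. It shows that $\sum b_i$ takes every rational value in $[0,t)$ on the polytope. Hence, the polytope has a rational point $b$ with $\sum b_i=t$.

Clearing denominators, we write $aD_h+\sum b_iD_{f_i}=\frac1mD_f$. Let $u$ compute the threshold $t$. Its center is $o$, and
\[
\alpha(u)\geq u(\bar f)/m\geq a\,u(\bar h)+t\,u(\fm)=\alpha(u).
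\]
Choose $f'\in R_U$, homogeneous of the same degree as $f$, with $\bar f'=\bar f$. By Lemma~\ref{lem:inversion} and Lemma~\ref{lem:vertex}, the divisor $\frac1mD_{f'}$ is a Calabi--Yau boundary. Now, apply Lemma~\ref{lem:dictionary} and Lemma~\ref{lem:inversion} on a saturated model containing both $f$ and $f'$. We conclude that $\frac1mD_f$ is a Calabi--Yau boundary as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:fin-gen}]
By Proposition~\ref{prop:fin-gen}, it suffices to show that $\fp=\fq$. The graded prime ideal $\fq$ is generated by sections of prime divisors. Let $h$ be the section of a prime divisor. If $D_h$ occurs in a Calabi--Yau boundary, then it occurs in a rational one, and $h\notin\fq$ by Lemma~\ref{lem:necessary}. Conversely, assume that $h\notin\fq$. Then $\dim V>0$, and Lemma~\ref{lem:sufficient}, with $a>0$ small, shows that $D_h$ occurs in a Calabi--Yau boundary.
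\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:lct} and Theorem~\ref{introthm:minimum}]
If $V$ is a point, then the only Calabi--Yau boundary is $B=0$, and both theorems are clear. Assume that $\dim V>0$.

If $\frac1mD_h$ is bounded above by a Calabi--Yau boundary, then it is bounded above by a rational one. By Lemma~\ref{lem:necessary}, we get that $\bar h\neq0$ and $(\bar h)^{1/m}$ is lc. Conversely, assume these two conditions. Then, Lemma~\ref{lem:sufficient} applies to every rational $0\leq a<1/m$. The resulting boundaries lie in the polytope of Calabi--Yau boundaries supported on $D_h+\sum D_{f_i}$. Letting $a\to1/m$, we obtain a boundary that is at least $\frac1mD_h$. This proves Theorem~\ref{introthm:lct}(1).

Let $t:=\lct(V,B_V+\bM;\fm)$. Let $B=\frac1mD_h$ be a rational Calabi--Yau boundary. The element $h$ is a product of $m|B|$ sections of prime divisors, so $\bar h\in\fm^{m|B|}$. By Lemma~\ref{lem:necessary}, we get $|B|\leq t$. On the other hand, Lemma~\ref{lem:sufficient} with $h=1$ gives a rational Calabi--Yau boundary with $|B|=t$. This proves Theorem~\ref{introthm:lct}(2) and Theorem~\ref{introthm:minimum}.
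\end{proof}

\section{Finiteness of the set of values}

In this section, we prove Theorem~\ref{introthm:finiteness}. We use the following results.

\begin{enumerate}
\item[(a)] \emph{Relative good minimal models}~\cite{Has19}. Assume the hypothesis of Theorem~\ref{introthm:finiteness} for $d$. Let $(Y,\Delta)$ be a $\qq$-factorial dlt pair and $g\colon Y\to U$ a projective birational morphism of quasi-projective varieties. If $\dim Z-\dim g(Z)\leq d$ for every lc center $Z$, then $(Y,\Delta)$ has a good minimal model over $U$. It is reached by an MMP with scaling~\cite{Bir12}.
\item[(b)] \emph{The index theorem}. There is a positive integer $\ell$, depending only on the dimension, such that $\ell(K_T+\Delta)\sim0$ for every connected projective slc pair with standard coefficients and $K_T+\Delta\sim_\qq0$. Indeed, the coefficients lie in a finite set by~\cite[Theorem 1.5]{HMX14}. Then, the statement is in~\cite{JL21} up to dimension three and in~\cite{OAI26} in general.
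\item[(c)] \emph{Generalized pairs}. Consider generalized lc pairs $(V,B+\bM)$ of bounded dimension, with $\ell B$ integral and $\ell\bM$ b-Cartier for a fixed $\ell$.
\begin{enumerate}
\item[(c1)] The thresholds of effective Cartier divisors on such pairs satisfy the ACC~\cite[Theorem 1.5]{BZ16}.
\item[(c2)] The accumulation points of these thresholds are rational. This is the one-parameter case of the existence of uniform rational polytopes~\cite{Che23}.
\item[(c3)] There is a uniform $n>0$ with the following property. If $V$ is of Fano type over a base and $-(K_V+B+\bM_V)$ is relatively nef, then near any fiber there is $B^+\geq B$ with $(V,B^++\bM)$ generalized lc and $n(K_V+B^++\bM_V)\sim0$ (see~\cite[Theorem 1.2]{FM20}).
\end{enumerate}
\end{enumerate}

First, we bound the denominators of $\alpha$. The covering argument in the last step goes back to~\cite{Fuj01}.

\begin{proposition}\label{prop:denominators}
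Let $q$ be the codimension of $V$ in $U$. Assume the hypothesis of Theorem~\ref{introthm:finiteness} for some $d\geq q$. Then, there is a positive integer $\ell$, depending only on $q$, such that $\ell\alpha(u)\in\zz$ for every divisorial $u$ centered on $V$.
\end{proposition}

\begin{proof}
If $q=0$, then $\alpha=A$ is integral. Assume that $q>0$. Let $\ell$ be an even integer given by (b) in dimension $q-1$.\\

\textit{Step 1:} We compute $\alpha(u)$ on a minimal model.\\

Let $U_1\to U$ be a blow-up, which is an isomorphism at the generic point of $V$, such that the strict transform $V_1$ is smooth and $u$ is a divisor on $V_1$. Let $p$ be the generic point of this divisor and $\kappa$ its residue field. We shrink $U_1$ around $p$ whenever needed. Let $h\in\OO(U_1)$ restrict to a uniformizer of $\OO_{V_1,p}$. Take a resolution $Y\to U_1$ adapted to $V_1$ and $h$, and set $F:=\dv(h)_{\rm red}$. The divisors $S$ and $F$ have no common components, and $K_Y+S+F\sim N+F$.

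The image of every stratum of $S+F$ contains $p$. Hence, the strata have relative dimension at most $q$ over their images. By (a), a $(K_Y+S+F)$-MMP over $U_1$ ends with a good minimal model $Y'$. We use primes for strict transforms. This MMP is an isomorphism outside $N+F$, and in particular at the generic points of the strata of $S$.

Let $\sigma_1,\dots,\sigma_k\in\KK$ generate a multiple $m(N'+F')$. Each $\sigma_i$ lies in $\widetilde R_U$ after multiplication by an element of $R_U\setminus\fq$. By Lemma~\ref{lem:saturated}, it restricts to the same element $\bar\sigma_i\in\LL$ on all the components of $T'$. Set $t:=-\frac1m\min_iu(\bar\sigma_i)$. Then, over $p$, we have
\begin{equation}\label{eq:trivial}
(N'+F')|_W=t\dv(h)|_W\quad\text{for every component $W$ of $T'$.}
\end{equation}
Thus, $-\dv(\omega_W)+t\dv(h)|_W$ is the different of the dlt pair $(Y',S'+F')$ on $W$. It is log canonical and contains the reduced fiber over $p$. By Lemma~\ref{lem:alpha}(1), we get $\alpha(u)=t$. Let $r$ be the denominator of $t$.\\

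\textit{Step 2:} We describe the reduced fiber $T_p$ of $T'\to V_1$ over $p$.\\

Let $F_i$ be a component of $F'$ that meets $T_p$. Then it meets some component $W$ of $T'$ along an lc center of codimension two lying over $p$. At the generic point of this center, $Y'$ is isomorphic to $Y$, so no third component of $N'+S'+F'$ passes through it. By~\eqref{eq:trivial}, the coefficient of $F_i$ in $N'+F'-t\dv(h)$ is zero. In particular, $r$ divides the order of $h$ along $F_i$. Hence, the divisor $N'+F'-t\dv(h)$ is effective near $T_p$. It is $\qq$-Cartier, so~\eqref{eq:trivial} shows that it is disjoint from $T_p$. Therefore,
\begin{equation}\label{eq:generator}
\omega^r/h^{rt}\ \text{ generates }\ \OO_{Y'}(r(K_{Y'}+S'+F'))\ \text{ near }T_p.
\end{equation}

The variety $Y'$ is $\qq$-factorial and klt, so its divisorial sheaves are Cohen--Macaulay~\cite[Corollary 5.25]{KM98}. The exact sequence
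\[
0\to\OO(-T'-F')\to\OO(-T')\oplus\OO(-F')\to\OO_{Y'}\to\OO_{T'\cap F'}\to0
\]
shows that $T'\cap F'$ is Cohen--Macaulay. Its components are normal lc centers that meet along lc centers, and the pair is snc at the generic points of all of these. So, $T'\cap F'$ is demi-normal. By adjunction, we obtain a projective slc pair $(T_p,\Delta_p)$ over $\kappa$. It has dimension $q-1$, standard coefficients, and $K_{T_p}+\Delta_p\sim_\qq0$.\\

\textit{Step 3:} We show that $r$ divides $\ell$.\\

Let $\pi\colon\widetilde Y\to Y'$ be the normalization of the cover $z^r=h$. By Step 2, near $T_p$ this cover is \'etale over the smooth locus. By the proof of Lemma~\ref{lem:alpha}(2), the generic fiber of $T\to V_1$ is geometrically connected. The same holds for $T'\to V_1$, because the generic points of the strata survive the MMP. The set $\widetilde T_p:=\pi^{-1}(T_p)$ is the closed fiber of $\pi^{-1}(T')$ over the discrete valuation ring $\OO_{V_1,p}[z]$, whose residue field is $\kappa$. By Zariski's connectedness theorem, $\widetilde T_p$ is geometrically connected over $\kappa$. Hence, so is $T_p$.

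Let $\widetilde T_p^\circ$ be the part of $\widetilde T_p$ that lies over the snc locus of $(Y',S'+F')$. We claim that it is geometrically connected too. After an \'etale base change on $U_1$, we may assume that the components of $\widetilde T_p$ are geometrically irreducible. They are lc centers of $(\widetilde Y,\pi^*(S'+F'))$, so their intersections are unions of lc centers. The generic points of lc centers lie over the snc locus. This proves the claim.

By (b), there is a trivializing section $\theta$ of $\ell(K_{T_p}+\Delta_p)$. It exists over $\kappa$, as $T_p$ is proper, reduced, and geometrically connected. By~\eqref{eq:generator} and adjunction, the ratio
\[
\varphi:=\pi^*\theta\big/(\omega/z^{rt})^{\ell}
\]
is an invertible function on $\widetilde T_p^\circ$. Its $r$-th power is the ratio of two trivializations on $T_p$, so $\varphi^r\in\kappa$. By the claim, we get $\varphi\in\kappa$. Hence, $\varphi$ is invariant under the Galois group $\mu_r$. On the other hand, an element $\zeta\in\mu_r$ multiplies $\varphi$ by $\zeta^{rt\ell}$. Since $rt$ and $r$ are coprime, $r$ divides $\ell$.
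\end{proof}

The next lemma extends the argument of~\cite[Theorem 4.6]{Mor26} from Gorenstein klt germs to generalized pairs.

\begin{lemma}\label{lem:thresholds}
Fix $\ell\in\zz_{>0}$ and $c>0$. Consider positive-dimensional generalized klt germs $(V,B+\bM;o)$ such that $\ell B$ is integral, $\ell\bM$ is b-Cartier, and $\ell(K_V+B+\bM_V)$ is Cartier. Let $t$ be the threshold of the maximal ideal $\fm$. Then $t\leq\dim V$, and $\dim V-t$ takes finitely many values in $[0,c]$.
\end{lemma}

\begin{proof}
If $\dim V=1$, then $t\in(0,1]\cap\frac1\ell\zz$. Assume that $\dim V\geq2$. Take a log resolution $V'$ on which $\bM$ descends and $\fm\OO_{V'}=\OO_{V'}(-Z)$. Let $B'$ be the log pull-back of $B$. Let $H$ be the divisor of a general element of $\fm$, with strict transform $H'$.

Suppose that $t>1$. Then $(V,B+H+\bM)$ is generalized plt. By adjunction, we get a germ on $H$ that satisfies the same assumptions, with log pull-back $(B'+Z)|_{H'}$. By Theorem~\ref{thm:connected}, applied to $B'+tZ+H'$, the divisor $H'$ meets $(B'+tZ)^{=1}$. So, the threshold of the new germ is $t-1$. Repeating this, we reduce to the case $t\leq1$ without changing $\dim V-t$. This shows that $t\leq\dim V$. It also allows us to assume that $2\leq\dim V\leq c+1$ and that $t<1$ is the threshold of $H$.

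Assume that there are infinitely many such thresholds. By (c1) and (c2), there is a sequence of them that strictly decreases to a rational number $t_\infty$. Consider one germ of this sequence, with threshold $t$. Let $E$ be a divisor with center $o$ that computes $t$. By~\cite[Lemma 4.6]{BZ16}, there is a $\qq$-factorial model $Y\to V$, of Fano type over $V$, that extracts only $E$. The generalized pair $(Y,B_Y+E+t_\infty H_Y+\bM)$ is generalized lc. The negative of its log canonical divisor is $\qq$-linearly equivalent to $(t-t_\infty)H_Y$ over $V$. The divisor $H_Y$ is movable, so we may assume it is nef after a small modification.

We apply (c3) and push forward to $V$. We obtain an integer $n$, independent of the germ, and a divisor $G\geq0$ with $nG$ Cartier, such that $(V,B+t_\infty H+G+\bM)$ is generalized lc and has $E$ as an lc place. As $t_\infty<t$, the divisor $G$ passes through $o$.Thus, an equation of $nG$ lies in $\fm$, and $t\geq t_\infty+1/n$. This contradicts the convergence of the sequence.
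\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:finiteness}]
Let $X$ be of Calabi--Yau type with $\hat c(X)<d+1$. If $V$ is a point, then $\hat c(X)$ is an integer. Assume that $\dim V>0$. Since $\dim U=\dim X+\rho$, Theorem~\ref{introthm:lct} gives
\[
\hat c(X)=q+\big(\dim V-\lct(V,B_V+\bM;\fm)\big).
\]
The second summand is non-negative by Lemma~\ref{lem:thresholds}, applied with any suitable $\ell$. Hence $q\leq d$. By Proposition~\ref{prop:denominators}, there is an integer $\ell$, depending only on $d$, for which $\ell B'$ is integral on a smooth model $V'$ where $\bM$ descends. Then, $\ell B_V$ is integral and $\ell\bM_{V'}=-\ell(K_{V'}+B')$ is Cartier. By Lemma~\ref{lem:thresholds}, the second summand lies in a finite set that only depends on $d$.

Finally, good minimal models exist in dimension at most three. So, the hypothesis holds for $d=3$.
\end{proof}

\section{Examples and questions}

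In this section, we illustrate the cone $V$ with examples and ask two questions.

\begin{example}
Let $X$ be the blow-up of $\pp^2$ at nine very general points. It has infinitely many $(-1)$-curves, so $R$ is not finitely generated. The only Calabi--Yau boundary is the strict transform of the cubic through the nine points. Hence, we have $R/\fp\simeq\cc[x]$ and $\hat c(X)=11$.
\end{example}

\begin{example}
The generalized pair cannot be dropped from Theorem~\ref{introthm:lct}. Let $X$ be a Halphen surface of index $m\geq2$ with irreducible fibers, whose multiple fiber $mF_0$ has smooth support. Then $-K_X\sim F_0$, and the curves that occur in Calabi--Yau boundaries are exactly the supports of the fibers. Thus, we have $R/\fp\simeq\cc[x,y]$, where $x$ defines $F_0$ and $y$ defines another fiber. The threshold of the origin of $\mathbb{A}^2$ is $2$. However, every Calabi--Yau boundary on $X$ satisfies $|B|\leq1$.
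\end{example}

\begin{example}
Local finiteness constrains the singularities of Calabi--Yau varieties, which explains the appearance of the index theorem. Let $Z$ be a $\qq$-factorial klt variety with $K_Z\sim_\qq0$ and finitely generated class group. Let $X\to Z$ extract a single divisor $E$ of log discrepancy $a<1$. The only Calabi--Yau boundary on $X$ is $(1-a)E$. Hence,
\[
\hat c(X)=\dim Z+\dim_\qq\Cl_\qq(Z)+a.
\]
\end{example}

The good minimal model conjecture enters our arguments only through Proposition~\ref{prop:denominators}.

\begin{question}
Can the denominators of $\alpha$ be bounded in terms of $\hat c(X)$ without assuming the existence of good minimal models?
\end{question}

By~\cite[Theorem 1.1]{Mor26}, klt Fano varieties of bounded absolute complexity admit complements of bounded index.

\begin{question}
Does a variety of Calabi--Yau type with $\hat c(X)\leq c$ admit an $n$-complement, for some $n$ that depends only on $c$?
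\end{question}

\end{document}
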